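\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\mathbb V}
\newcommand{\LL}{\mathscr L}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\LARGE The tree length of an evolving Cannings genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} 60F17 (Primary), 60K35, 92D25 (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Cannings model, Wright--Fisher model, Kingman's coalescent, tree length, lookdown construction, invariance principle}}

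\begin{abstract}
\noindent
Pfaffelhuber, Wakolbinger and Weisshaupt obtained the Kingman tree length process as a limit of Moran models, and asked whether Cannings models with short-tailed offspring distributions have the same limit. We show that convergence of sample genealogies to Kingman's coalescent is not enough, even if all offspring moments are bounded. The empirical offspring distribution must also be concentrated. This condition is necessary, and it is sufficient under a weak tail bound with optimal exponent. For Wright--Fisher models with i.i.d.\ weights $X$ of finite mean, the tree length processes converge to the Kingman tree length process if and only if $x^2\,\PP[X>x]\,\E[(X\wedge x)^2]\to0$.
\end{abstract}

\section{Introduction}
Kingman's coalescent \cite{Kingman} owes its place in population genetics to its robustness. It describes the ancestry of a sample of fixed size in every Cannings model \cite{Cannings} in which triple mergers are much rarer than pair mergers. This is M\"ohle's condition \cite{Moehle}. The sum of the branch lengths in the genealogy of the \emph{whole} population is more delicate. It diverges with the population size $N$, and every dyadic range of the number of ancestors contributes to it. Near the leaves, the tree need not resemble Kingman's. In the Wright--Fisher model, for example, a positive fraction of all lines is lost in the first generation. See \cite{WT,MV} for such large sample effects.

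For Moran models, Pfaffelhuber, Wakolbinger and Weisshaupt \cite[Theorem 1]{PWW} proved that the compensated tree length, followed in time, converges to a stationary c\`adl\`ag process $\LL$ with Gumbel marginals and infinite infinitesimal variance. They asked whether $\LL$ is a semimartingale, and whether it is also the limit for a large class of Cannings models with short-tailed offspring distributions. Dahmer, Knobloch and Wakolbinger \cite{DKW} answered the first question in the negative. Other evolving length functionals are studied in \cite{DK17,KSW,Sch12}.

The results closest to the second question concern the trees themselves. Gufler \cite{Gufler} proved invariance principles for evolving Cannings genealogies in the Gromov--Prohorov topology. Li, Wang and Zheng \cite{LWZ} proved convergence of contour functions of Cannings trees, and showed that for this M\"ohle's condition must be supplemented by one which makes the ancestral lines come down from infinity. The compensated length is not continuous in these topologies. We are not aware of an earlier proof of convergence to $\LL$ even for the Wright--Fisher model.

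In this paper we answer the second question. For short-tailed models, Theorem \ref{T1} gives a necessary condition for convergence to $\LL$, and shows that it is sufficient under a weak tail bound. For Wright--Fisher models with i.i.d.\ weights of finite mean, Theorem \ref{T2} determines the domain of attraction of $\LL$ exactly. It contains all weights of finite variance and some of infinite variance, and it is strictly smaller than the domain of attraction of Kingman's coalescent.

Section \ref{S:res} states the results, and Section \ref{S:aux} collects facts on Cannings genealogies. Section \ref{S:top} contains the main estimate, which is a general criterion for convergence to $\LL$. The two theorems are proved in Sections \ref{S:T1} and \ref{S:T2}.

\section{Convergence of tree length processes}\label{S:res}
For each $N\ge3$, let $\nu=(\nu_1,\dots,\nu_N)$ be an exchangeable vector of nonnegative integers with sum $N$. Generations are indexed by $\mathbb Z$. Independent copies of $\nu$ give the offspring numbers, and children are matched to parents uniformly at random. Two given individuals are siblings with probability
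\[ c=c_N:=\Var[\nu_1]/(N-1), \]
which we assume to be positive. M\"ohle's condition reads
\begin{equation}\label{M}\tag{M}
\E[\nu_1(\nu_1-1)(\nu_1-2)]=o(N^2c_N).
\end{equation}
Let $A_n(r)$ be the number of ancestors that generation $n$ has in generation $n-r$. The tree length and the compensated tree length process are
\[ \ell_n:=c\sum_{r\ge0}A_n(r)1_{\{A_n(r)\ge2\}},\qquad
\LL^N_t:=\ell_{\lfloor t/c\rfloor}-\E[\ell_0]+2\gamma,\quad t\in\mathbb R. \]
Here $\gamma$ is Euler's constant, so that $\E[\LL^N_t]=\E[\LL_t]$. Recall from \cite{PWW} that $\PP[\LL_0\le x]=\exp(-e^{-x/2})$. We write $\Rightarrow$ for weak convergence in the space $\mathbb D$ of c\`adl\`ag functions on $\mathbb R$ with the Skorokhod topology.

\subsection{Short-tailed offspring distributions}
We call a sequence of Cannings models \emph{short-tailed} if
\begin{equation}\label{short}
\sup_N\frac{\Var[\nu_1]}{\PP[\nu_1=0]}=\sup_N\frac{\E[\nu_1(\nu_1-1)]}{\E[(\nu_1-1)^+]}<\infty .
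\end{equation}
This holds if the offspring numbers are uniformly bounded. It also holds if the variances are bounded and $\PP[\nu_1=0]$ stays away from $0$. Put $p_j:=\PP[\nu_1=j]$, $\hat p_j:=\frac1N\#\{i:\nu_i=j\}$ and
\[ \Delta_N:=\sum_{j\ge2}j\,|\hat p_j-p_j| . \]

\begin{theorem}\label{T1}
Assume \eqref{short}.
\begin{enumerate}
\item[(a)] If $\LL^N+b_N\Rightarrow\LL$ for some constants $b_N$, then
\begin{equation}\label{conc}
\PP[\Delta_N>\eps]=o(c_N)\quad\text{for all }\eps>0 .
\end{equation}
\item[(b)] Conversely, \eqref{conc} implies $\LL^N\Rightarrow\LL$, provided that for some $\beta\in(0,1)$
\begin{equation}\label{tail}
\E\big[\exp(-\Delta_N^{-\beta})\big]=O(c_N).
\end{equation}
\item[(c)] Assertion (b) is false for $\beta=1$.
\end{enumerate}
\end{theorem}

\begin{remark}[Examples]
The bound \eqref{tail} holds as soon as $\E[\Delta_N^p]=O(c_N)$ for some $p<\infty$. If $\nu$ is a random permutation of a fixed vector, then $\Delta_N=0$, and \eqref{short} alone gives convergence. The vector $(2,0,1,\dots,1)$ yields the jump chain of the Moran model of \cite{PWW}. If at most one individual per generation has several children, then $\E[\Delta_N^2]\le8c_N$ and \eqref{M} implies \eqref{conc}.
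\end{remark}

\begin{remark}[M\"ohle's condition is not enough]
Let a fair coin decide in each generation whether the population makes a Wright--Fisher step or everybody has exactly one child. All moments of $\nu_1$ are bounded, and \eqref{M} and \eqref{short} hold. But $\Delta_N\ge2p_2\to1/(2e)$ with probability at least $\frac12$. By (a), no compensation makes the tree length converge to $\LL$.
\end{remark}

\begin{remark}[What remains open]
Theorem \ref{T1} does not decide the models which satisfy \eqref{conc} but violate \eqref{tail} for all $\beta<1$. By (c), condition \eqref{conc} is not sufficient for them.
\end{remark}

\subsection{Wright--Fisher models with random weights}
Let $X,X_1,X_2,\dots$ be i.i.d.\ and positive, and put $W_i:=X_i/(X_1+\dots+X_N)$. Given the weights, let $\nu$ be multinomial with parameters $N$ and $(W_1,\dots,W_N)$. The choice $X=1$ is the Wright--Fisher model. Sample genealogies in these models are studied in \cite{HM}; see \cite{Sch03} for a closely related class.

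\begin{theorem}\label{T2}
Let $\E[X]<\infty$ and $V(x):=\E[(X\wedge x)^2]$.
\begin{enumerate}
\item[(a)] If $V$ is slowly varying at infinity, then \eqref{M} holds and the finite-dimensional distributions of $\LL^N$ converge to those of $\LL$.
\item[(b)] We have $\LL^N\Rightarrow\LL$ if and only if
\begin{equation}\label{star}
x^2\,\PP[X>x]\,V(x)\xrightarrow{x\to\infty}0 .
\end{equation}
If \eqref{star} fails, there are no constants $b_N$ with $\LL^N+b_N\Rightarrow\LL$.
\end{enumerate}
\end{theorem}

\begin{remark}[A threshold inside the Kingman regime]
Condition \eqref{star} holds whenever $\E[X^2]<\infty$. If $\PP[X>x]\sim x^{-2}(\log x)^{-\alpha}$, the finite-dimensional distributions converge for every real $\alpha$, whereas the processes converge exactly for $\alpha>\frac12$. The variance of $X$ is finite only for $\alpha>1$.
\end{remark}

\begin{remark}[Idea of the proofs]
The tightness proof in \cite{PWW} uses the independent exponential inter-coalescence times of the Moran model. In their place we write the centred length as a martingale which runs backwards in time. The part of the tree below a small depth converges because it involves few lines. To control the top of the tree at all times simultaneously, we cut it at doubly exponential scales, as in generic chaining. In lookdown coordinates each piece is determined by its endpoints and one integer, so that a union bound is possible. For the converse assertions, we show that an atypical generation produces a short spike in the path, which contradicts tightness.
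\end{remark}

\section{Auxiliary results on Cannings genealogies}\label{S:aux}
Constants $C$ may depend on the sequence of models, but not on $N$ or on levels and scales. We write $[k]:=\{1,\dots,k\}$ and omit the generation index when only the law matters.

\subsection{The lookdown flow}
We use the ordering of Donnelly and Kurtz \cite{DK99}. Start from any generation, whose labels we call \emph{levels}, and go backwards. In each step, order the parents by the lowest level among their children, and give the remaining levels to the childless individuals at random. The levels in generation $n$ are determined by later generations and independent randomness. By exchangeability, the partitions of the successive generations into sibling groups, written in levels, are therefore i.i.d.\ exchangeable partitions of $[N]$. Tree lengths do not depend on labels, so we may build the model from such a sequence of partitions indexed by $n\in\mathbb Z$.

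Let $f_n(k)$ be the number of sibling groups in generation $n$ that meet $[k]$, and let $D_n(k):=k-f_n(k)$. Both functions are nondecreasing, and the parents of the levels $[k]$ are the levels $[f_n(k)]$. For $a\le b$ put
\[ F_{a,b}:=f_{a+1}\circ\dots\circ f_b,\qquad
H_b(k):=c\sum_{a\le b}F_{a,b}(k)1_{\{F_{a,b}(k)\ge2\}},\qquad h(k):=\E[H_0(k)] . \]
Then $A_n(r)=F_{n-r,n}(N)$ and $\ell_n=H_n(N)$. Note that $F_{a,b}(k)$ is nonincreasing in $b$. We have $h(1)=0$ and
\begin{equation}\label{onestep}
h(k)=ck+\E[h(f(k))],\qquad k\ge2 .
\end{equation}
Interpolate $h$ linearly and define
\[ m(k):=\E[f(k)],\qquad \zeta_n(k):=h(f_n(k))-h(m(k)),\qquad \xi_n(k):=\zeta_n(k)-\E[\zeta(k)] . \]
The sum $G_{a,b}(k):=\sum_{n=a+1}^b\xi_n(F_{n,b}(k))$ is a martingale as $a$ decreases. By \eqref{onestep} and telescoping,
\begin{equation}\label{decomp}
H_b(k)-h(k)=G_{a,b}(k)+(H_a-h)(F_{a,b}(k)).
\end{equation}

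\subsection{The length of a sample genealogy}
For $2\le k\le N$ put
\[ \psi(k):=\frac{\E[D(k)]}c,\qquad \kappa(k)=\kappa_N(k):=\binom k2\Big/\psi(k), \]
and let $\kappa(1):=1$ and $\kappa^*(k):=\sup_N\kappa_N(k\wedge N)$. The function $\psi$ is the analogue of the rate of decrease of the number of blocks of a $\Lambda$-coalescent, and (iv) below adapts the standard bound for coming down from infinity; compare \cite{Sch00,BBL}. We often assume that
\begin{equation}\label{S}\tag{S}
\kappa^*(k)\le C_\delta k^\delta\quad\text{for all }k\ge1\text{ and }\delta>0 .
\end{equation}

\begin{lemma}\label{L:basic}
Let $2\le k\le N$.
\begin{enumerate}
\item[(i)] The function $\kappa$ is nondecreasing, with $\kappa(2)=1$ and $\kappa(N)=\Var[\nu_1]/(2p_0)$. The ratio $m(k)/k$ is nonincreasing and at least $1/(3\kappa(k))$.
\item[(ii)] For $x,y\in[1,k]$ we have $|h(x)-h(y)|\le4\kappa(k)|\log(x/y)|$. Moreover, $\E|\zeta(k)|\le2ck$.
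\item[(iii)] For $1\le i<j\le k$ we have $\PP\big[H_0(j)-H_0(i)\ge(j-i)\kappa(k)/(8k)\big]\ge\frac13$.
\item[(iv)] Under \eqref{S} we have $c\le N^{-1/2}$ for large $N$, and for all $M\ge2$
\[ c\sum_{r\ge0}\PP[A(r)>M]\le CM^{-7/8},\quad\text{hence}\quad \PP[A(r)>M]\le \frac{CM^{-7/8}}{cr}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
We use that the probability that a uniform $k$-subset misses a given set is convex and nonincreasing in $k$.

(i) Let $d(k)$ be the probability that level $k$ has a sibling in $[k-1]$. Then $d$ is concave and nondecreasing, $d(1)=0$, $d(2)=c$, and $c\psi(k)=\sum_{j\le k}d(j)$. Thus $m$ is concave with $m(0)=0$, so $m(k)/k$ is nonincreasing. Also $d(j)/(j-1)$ is nonincreasing, so $\kappa$ is nondecreasing and
\begin{equation}\label{dk}
d(k)\le c(k-1)/\kappa(k).
\end{equation}
The value of $\kappa(N)$ follows from $\E[D(N)]=Np_0$. The squared sizes of the sibling groups within $[k]$ have expected sum $k+ck(k-1)$. By the Cauchy--Schwarz inequality, $k/m(k)\le1+c(k-1)$. Finally, $c\psi(k)\le k$ gives $c(k-1)\le2\kappa(k)$.

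(ii) We have $h(k)=c\sum_r(\E[F_{-r,0}(k)]-\PP[F_{-r,0}(k)=1])$. Here $F_{-r,0}(k)$ counts the blocks of an exchangeable partition which meet $[k]$. It equals $1$ if and only if $[k]$ misses the complement of a block. Hence $h$ is concave and nondecreasing. By \eqref{onestep}, $ck\ge(h(k)-h(k-1))c\psi(k)$, that is, $h(k)-h(k-1)\le2\kappa(k)/(k-1)$. So $h'(x)\le4\kappa(k)/x$ almost everywhere on $[1,k]$. By Jensen's inequality and \eqref{onestep},
\[ \E|\zeta(k)|\le\E[h(k)-h(f(k))]+h(k)-h(m(k))\le2ck. \]

(iii) Let $r:=\lfloor1/(2d(k))\rfloor$. For $l\le k$, the paths started from $l$ and $l-1$ meet in each step with conditional probability at most $d(k)$. So $U:=F_{-r,0}(j)-F_{-r,0}(i)\in[0,j-i]$ has mean at least $(j-i)/2$, and $\PP[U\ge(j-i)/4]\ge\frac13$. The distance between two paths cannot grow, whence $H_0(j)-H_0(i)\ge c(r+1)U$. Now use \eqref{dk}.

(iv) The first claim follows from $c(N-1)\le2\kappa(N)$. For $M<N$, let $u(1)=0$ and $u(i)-u(i-1)=1/\psi(i\vee M)$. This function is concave, so $u(k)-\E[u(f(k))]\ge c$ for $k>M$. Hence $c\sum_r\PP[A(r)>M]\le u(N)$. Since $\psi(i)\ge i^{15/8}/C$, this is at most $CM^{-7/8}$.
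\end{proof}

\subsection{The sampling noise}
The \emph{environment} $\G$ of a generation is the $\sigma$-field generated by its offspring vector or, in the proof of Theorem \ref{T2}, by its weights. Given $\G$, the levels $1,2,\dots$ draw their families without or with replacement, respectively. Let $s$ and $s_3$ be the conditional probabilities that two, respectively three, given levels are siblings. Then $\E[s]=c$, and \eqref{M} says that $\E[s_3]=o(c)$. The Cauchy--Schwarz inequality gives $s^2\le s_3+s/(N-1)$. Thus \eqref{M} implies, as in \cite{Moehle},
\begin{equation}\label{Mcons}
\E[s^2]=o(c),\qquad \PP[D(k)\ge2]=o(c)\quad\text{for fixed }k .
\end{equation}
With $\bar f(k):=\E[f(k)\mid\G]$ we set
\[ Z:=\max_k\kappa(k)\frac{|\bar f(k)-m(k)|}{m(k)},\qquad R(k):=\kappa(k)\frac{|f(k)-\bar f(k)|}{m(k)} . \]

\begin{lemma}\label{L:samp}
Under \eqref{S} we have $\E[R(k)^{40}]\le Cck^{-2}$ and $\E[R(k)^2]\le Cc\,\kappa(k)k^{12/13}$.
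\end{lemma}

\begin{proof}
Let $k\ge2$. We claim that
\begin{equation}\label{forty}
\E\big[|f(k)-\bar f(k)|^{40}\mid\G\big]\le Ck^{28}s .
\end{equation}
Exposing the $k$ draws one at a time gives a martingale with increments bounded by $1$. By Azuma's inequality the left side is at most $Ck^{20}$, which suffices if $s>k^{-8}$.

The case $s=0$ is trivial, so let $0<s\le k^{-8}$. Then each draw repeats a family with conditional probability at most $2k\sqrt s$. With replacement this follows from $\max W_i\le\sqrt s$. Without replacement it follows from $1\le\max\nu_i-1\le N\sqrt s$, which also forces $N\ge k^4\ge2k$. Therefore
\[ \PP[D(k)\ge l\mid\G]\le(2k^2\sqrt s)^l\le4k^4s\,2^{2-l},\qquad l\ge2, \]
while $\PP[D(k)\ge1\mid\G]\le k^2s$. So $\E[D(k)^{40}\mid\G]\le Ck^4s$, and \eqref{forty} follows.

By Lemma \ref{L:basic}(i), $R(k)\le3\kappa(k)^2|f(k)-\bar f(k)|/k$. With $\kappa(k)\le Ck^{1/8}$ this gives the first bound. It also gives $\E[R(k)]\le6\kappa(k)^2c\psi(k)/k\le3c\kappa(k)k$. The second bound follows from H\"older's inequality $\E[R^2]\le\E[R]^{38/39}\E[R^{40}]^{1/39}$.
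\end{proof}

\subsection{The tree away from its top}
Define the scales and grids
\[ \rho_j:=2^{2^j},\qquad n_j:=\lceil1/(c\rho_j)\rceil,\qquad \pi_j(n):=(\lfloor n/n_j\rfloor-1)n_j . \]
Then $n_j\le n-\pi_j(n)<2n_j$. We write $U^J_n:=G_{\pi_J(n),n}(N)$ for the contribution of the tree top.

\begin{lemma}\label{L:bottom}
Assume \eqref{M} and \eqref{S}.
\begin{enumerate}
\item[(i)] If $\lim_J\limsup_N\sup_n\PP[|U_n^J|>\eps]=0$ for all $\eps>0$, then the finite-dimensional distributions of $\LL^N$ converge to those of $\LL$.
\item[(ii)] If $\lim_J\limsup_N\PP[\max_{|n|\le T/c}|U_n^J|>\eps]=0$ for all $\eps,T>0$, then $\LL^N\Rightarrow\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Kingman lookdown graph, the maps $k\mapsto k-1_{\{k\ge j\}}$, $j\ge2$, occur at the points of independent Poisson processes of rates $j-1$. Denote the corresponding flow, lengths and mean lengths by $F^\infty$, $H^\infty$ and $h^\infty$. We use two known facts. First, $\LL$ can be realized on this graph so that $H^\infty_t(k)-h^\infty(k)\to\LL_t-2\gamma$ in $L^2$ as $k\to\infty$, for each $t$ \cite[Propositions 3.1 and 3.2]{PWW}. Second, the times at which the lines born at level $j$ reach level $\infty$ form independent Poisson processes of rates $j-1$ \cite[Proposition 1]{DKW}; see \cite{PW} for $j=2$. Almost surely these times are therefore distinct and irrational.

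By \eqref{decomp}, with $n=\lfloor t/c\rfloor$,
\[ \LL^N_t-2\gamma=U^J_n+B^{N,J}_t,\qquad B_t^{N,J}:=(H_{\pi_J(n)}-h)(F_{\pi_J(n),n}(N)). \]
We show for fixed $J$ that $B^{N,J}\Rightarrow B^J$, where
\[ B^J_t:=(H^\infty_{a(t)}-h^\infty)(F^\infty_{a(t),t}(\infty)),\qquad a(t):=(\lfloor t\rho_J\rfloor-1)/\rho_J . \]
By \eqref{Mcons}, the rescaled point process of nontrivial maps on any fixed number of levels converges to its Kingman counterpart. By \eqref{onestep} and induction, $h(k)\to h^\infty(k)$. For a grid point $a\in n_J\mathbb Z$ and $k\ge2$ let
\[ \theta_{a,k}(M):=\min\{b\ge a:F_{a,b}(M)<k\}. \]
The variables $H_a(k)$ and $c\,\theta_{a,k}(M)$, indexed by $a/n_J$, $k$ and $M$, thus converge jointly in law. The strong Markov property at $\theta_{a,k}(M)$ gives $\PP[\theta_{a,k}(N)-\theta_{a,k}(M)>r]\le\PP[A(r)>M]$. By Lemma \ref{L:basic}(iv), the nonnegative difference $c\,\theta_{a,k}(N)-c\,\theta_{a,k}(M)$ has mean at most $CM^{-7/8}$. So the joint convergence extends to $c\,\theta_{a,k}(N)$. Its limit is the time at which the line occupying level $k$ at the grid time reaches level $\infty$.

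On a compact time interval, $B^{N,J}$ is a step function. It jumps only at grid times and at times $c\,\theta_{a,k}(N)$ with $k\le F_{a,a+n_J}(N)$, and these bounds on $k$ are tight. The values and the jump times converge, and the limiting jump times are distinct. Hence $B^{N,J}\Rightarrow B^J$.

For fixed $t$, the level $F^\infty_{a(t),t}(\infty)$ is independent of $H^\infty_{a(t)}$ and tends to infinity with $J$. Being stationary and c\`adl\`ag, $\LL$ is a.s.\ continuous at $t$. So $B^J_t\to\LL_t-2\gamma$ in probability. Since $B^J$ is a.s.\ continuous at each irrational time, either hypothesis yields $(\ell_{n_i}-h(N)+2\gamma)_i\to(\LL_{t_i})_i$ in law whenever $cn_i\to t_i$ with finitely many irrational $t_i$. Stationarity extends this to all times. In case (ii), $\LL^N$ is moreover tight, because it is approximated in probability, locally uniformly, by tight sequences.
\end{proof}

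\subsection{Consequences of convergence}
\begin{lemma}[Gumbel marginals force M\"ohle's condition]\label{L:mohle}
Assume \eqref{S}. If $\LL^N_0+b_N$ converges in law to $\LL_0$, then \eqref{M} holds.
\end{lemma}

\begin{proof}
Suppose that \eqref{M} fails. Since $s_3\le s^{3/2}$, there are $a>0$ and $\eta\in(0,1)$ with $\PP[s\ge\eta]\ge ac$ along a subsequence. By independent thinning of the event $\{s\ge\eta\}$, mark each generation with probability exactly $ac$. Let $l$ be a large integer. Call an event \emph{likely} if its probability tends to $1$ as first $N$ and then $l$ tends to infinity.

Let $k:=A_0(\lceil e^{-3l}/c\rceil)$. It is likely that $e^l\le k\le e^{4l}$. The lower bound holds because $\PP[D(i)\ge1]\le ci^2$, and the upper bound follows from Lemma \ref{L:basic}(iv). Let $I$ consist of the next $\lceil e^{-9l}/c\rceil$ generations into the past. It is likely that none of the $k$ lines merge during $I$.

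Construct a second genealogy by resampling the generations in $I$, conditioned on exactly $l$ of them being marked. This condition has probability at least $e^{-10l^2}$ for large $l$ and $N$. The number $k'$ of lines left after $I$ satisfies $\E[k'-1\mid k]\le(1-\eta)^lk$, because $\E[D(i)\mid\G]\ge(i-1)s$. So it is likely that $k/k'\ge e^{\eta l/2}$.

On these events the second tree is shorter than the first by at least $H(k)-H(k')$. Here $H$ is the length function at the far end of $I$, which is independent of all later generations. The interval $[k',k]$ contains $\lfloor\eta l/2\rfloor$ non-overlapping intervals $[i,2i]$. By Lemma \ref{L:basic}(iii), each contributes at least $\frac1{16}$ with probability at least $\frac13$. Hence, with probability at least $\frac15$, a sixth of them or more do so, and then $H(k)-H(k')\ge\eta l/200$. The compensated length of the first tree is tight. We obtain $\PP[\LL_0\le-\eta l/400]\ge\frac16e^{-10l^2}$ for large $l$. This contradicts the doubly exponential left tail of $\LL_0$.
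\end{proof}

\begin{lemma}[No spikes]\label{L:spike}
Suppose that $c\to0$ and $\LL^N+b_N\Rightarrow\LL$. Along a subsequence, let $E_N\in\G$ be events of generation $0$ with $\PP[E_N]\ge ac$, where $a>0$. Let $(f,f')$ be any coupling of the law of $f_0$ given $E_N$ with the law of $f_0$, independent of $(f_n)_{n\ne0}$. Put
\[ k_r:=F_{0,r}(N),\qquad \Theta_r:=\kappa(k_r)\,|f(k_r)-f'(k_r)|/k_r,\qquad r\ge0 . \]
Then $\Theta_0$ is tight. If \eqref{M} and \eqref{S} hold, then $\sup_r\Theta_r\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\ell$ and $\ell'$ be the length processes with $f$ and $f'$ in generation $0$. They agree before generation $0$, and
\[ \ell_r-\ell'_r=H_{-1}(f(k_r))-H_{-1}(f'(k_r)),\qquad r\ge0 . \]
We begin with the second claim. Suppose that $\PP[\sup_r\Theta_r>\eps]\ge q>0$ along a subsequence. The function $H_{-1}$ is independent of $f$, $f'$ and $(k_r)$. By Lemma \ref{L:basic}(iii), with probability at least $q/3$ there is an $r$ with $|\ell_r-\ell_r'|\ge\eps/8$.

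Fix $\delta>0$ and let $r_\delta:=\lceil\delta/c\rceil$. By Lemma \ref{L:basic}(iv), $k_{r_\delta}$ is tight. By \eqref{Mcons}, $\E[s\mid E_N]^2\le\E[s^2]/(ac)\to0$. So, with probability tending to $1$, both $f$ and $f'$ are the identity on $[k_{r_\delta}]$, and then $\ell_r=\ell'_r$ for all $r\ge r_\delta$. Since $\LL$ is a.s.\ continuous at $0$, for small $\delta$ and large $N$ the oscillation of $\ell'$ on $[-1,r_\delta]$ exceeds $\eps/16$ with probability less than $q/12$. Thus, with conditional probability at least $q/6$ given $E_N$, there is a \emph{spike at $0$}, meaning that
\[ |\ell_r-\ell_{-1}|\wedge|\ell_r-\ell_{r_\delta}|\ge\eps/16\quad\text{for some }0\le r\le r_\delta . \]
Thin $E_N$ independently to have probability $a'c$, where $a':=a\wedge(q/6)$. In the unconditioned model, consider for $0\le n<1/c$ the event that generation $n$ has this thinned property and that there is a spike at $n$. Each such event has probability at least $a'cq/6$, and each intersection of two has probability at most $(a'c)^2$. By Bonferroni's inequality their union has probability at least $a'q/13$ for large $N$. This bound does not depend on $\delta$, which contradicts tightness in $\mathbb D$ \cite[Sections 12 and 13]{Bill}.

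If $\Theta_0$ is not tight, then $\PP[\Theta_0>\lambda_N]\ge q>0$ along a subsequence, with $\lambda_N\to\infty$. We have $\ell'_0-\ell_{-1}\to0$ in probability. So Lemma \ref{L:basic}(iii) gives $|\ell_0-\ell_{-1}|\ge\lambda_N/9$ with probability at least $q/6$. By the same Bonferroni argument, the largest jump of $\LL^N$ in $[0,1]$ is not tight, which is again a contradiction.
\end{proof}

\section{Uniform control of the tree top}\label{S:top}
Put $K_j:=\kappa^*(\rho_j^4)$.

\begin{proposition}[A criterion for convergence]\label{P:main}
Assume \eqref{M}, \eqref{S}, and $\PP[Z>\eps]=o(c)$ for all $\eps>0$. Suppose there is a nonincreasing sequence $(z_j)$, not depending on $N$, such that
\begin{equation}\label{zj}
\PP[Z>z_j]\le Cc\rho_j^{1/10}\ \text{ for all }j,N,\qquad \sum_j(2^jK_j^3z_j)^{1/2}<\infty .
\end{equation}
Then $\LL^N\Rightarrow\LL$.
\end{proposition}

\begin{proof}
Let $Y(k):=\kappa(k)|f(k)/m(k)-1|\le Z+R(k)$ and $Y:=\max_kY(k)$. Replace $z_j$ by $z_j+\rho_j^{-1/400}$. By \eqref{S} the series in \eqref{zj} still converges, so $2^jz_j\to0$. By Lemma \ref{L:samp},
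\begin{equation}\label{rare}
\PP[Y>z_j]\le Cc\rho_j^{1/10} .
\end{equation}
Call generation $n$ \emph{$j$-rare} if $Y_n>z_j$. Lemma \ref{L:basic}(i),(ii) and the bound $|\bar f(k)-m(k)|\le\binom k2(s+c)$ give
\begin{equation}\label{zY}
|\zeta(k)|\le8Y(k)\ \text{ if }Y(k)\le\tfrac12,\qquad Y(k)\le2\kappa(k)^2k(s+c)+R(k).
\end{equation}
We verify the hypothesis of Lemma \ref{L:bottom}(ii). Fix $T>0$ and $\eps\in(0,\frac12)$. All generations below lie in the range $|n|\le(T+1)/c$, and $C$ may depend on $T$. We choose first $K$, then $J$, and then $N$ large.

\begin{step}[Good events]
For $k<N$ a power of $2$ with $k\ge2$, put $q(k):=\lceil5k/(c\psi(k))\rceil$. Since $c\psi(k)\le k$,
\begin{equation}\label{qk}
5\le q(k)c\psi(k)/k\le6,\qquad q(k)\le24\kappa(k)/(ck).
\end{equation}
Consider the following events.
\begin{enumerate}
\item[$(E_1)$] $Y_n(k)\le\eps$ for all $n$ and all $k>K$.
\item[$(E_2)$] $F_{a,b}(N)>K$ whenever $b-a\le2n_J$.
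\item[$(E_3)$] For each $j\ge J$, no two $j$-rare generations lie within distance $\rho_j^{-1/3}/c$.
\item[$(E_4)$] For each dyadic $k\in[\rho_J^{1/2},N)$, the sum of $D_n(k)$ over any $2q(k)$ consecutive generations is at least $k$.
\end{enumerate}
By Lemma \ref{L:samp}, $E_1$ fails with probability at most $C\eps^{-40}/K+o(1)$. The event $E_2$ holds if $D_n(K+2)\le1$ for all $n$ and no two generations with $D_n(K+2)=1$ lie within distance $2n_J$. By \eqref{Mcons} it fails with probability at most $CK^4/\rho_J+o(1)$. By \eqref{rare}, $E_3$ fails with probability at most $C\sum_{j\ge J}\rho_j^{1/5-1/3}$.

For $E_4$, let $j\ge J$ be such that $\rho_j^{1/2}\le k<\rho_j$. Cut the range into blocks of $q(k)$ generations. There are at most $C\rho_j$ blocks, and $q(k)\le\rho_j^{-1/3}/c$ by \eqref{S} and \eqref{qk}. The centred variables $Q_n:=(D_n(k)-c\psi(k))/k$ satisfy $|Q_n|\le1\wedge Y_n$ and $\E|Q_n|\le2c\psi(k)/k$. The sum of $Q_n1_{\{Y_n\le z_j\}}$ over a block therefore has variance at most $12z_j$. Its mean has modulus at most $q(k)\PP[Y>z_j]\le1$. By Bernstein's inequality, this sum is below $-2$ with probability at most $\exp(-1/(28z_j))\le\rho_j^{-4}$. On $E_3$ the $j$-rare generations of the block contribute at least $-1$. Otherwise, then, $\sum D_n(k)/k\ge5-3$ over the block. For each $j$ there are at most $\rho_j$ values of $k$, and any $2q(k)$ consecutive generations contain a block. Hence $\PP[E_3\setminus E_4]\le C\sum_{j\ge J}\rho_j^{-2}$.

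We may thus assume that $E:=E_1\cap\dots\cap E_4$ has probability at least $1-\eps$. Since $D_n$ is nondecreasing, on $E_4$ we have for each dyadic $k\in[\rho_J^{1/2},N)$:
\begin{equation}\label{sojourn}
\text{every path }a\mapsto F_{a,b}(i)\text{ spends at most }2q(k)\text{ generations in }(k,2k].
\end{equation}
\end{step}

\begin{step}[Decomposition into scales]
Let $j^*$ be the first index with $\rho_{j^*}\ge1/c$. For $|n|\le T/c$, put $a_j:=\pi_j(n)$ for $J\le j<j^*$, and $a_{j^*}:=n$. These points are nondecreasing in $j$, since $2n_{j+1}\le n_j+1$. With $i_j:=F_{a_{j+1},n}(N)$,
\begin{equation}\label{chain}
U^J_n=\sum_{j=J}^{j^*-1}G_{a_j,a_{j+1}}(i_j).
\end{equation}
For $j<j^*$ we have $n-a_j<2n_j\le4/(c\rho_j)$. As $n$ varies, $a_{j+1}$ takes at most $C\rho_j^2$ values.

On $E_4$ we have $i_j\le\rho_j^4$. For $j=j^*-1$ this holds because $N\le c^{-2}\le\rho_j^4$. For smaller $j$, by \eqref{qk}, \eqref{sojourn} and \eqref{S}, a path spends at most $C\rho_j^{-7/2}/c<n_{j+1}\le n-a_{j+1}$ generations above $\rho_j^4$.

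In the $j$th term of \eqref{chain} we split the increments as
\begin{equation}\label{split}
\xi_u(k)=\xi^j_u(k)+\zeta_u(k)1_{\{Y_u>z_j\}}-\E[\zeta(k);Y>z_j],
\end{equation}
where $\xi_u^j(k)$ is $\zeta_u(k)1_{\{Y_u\le z_j\}}$ minus its mean.
\end{step}

\begin{step}[Generations which are not rare]
Fix $j$, a value $b$ of $a_{j+1}$, and a level $i\le\rho_j^4$. The martingale
\[ M_r:=\sum_{u=b-r+1}^b\xi_u^j(F_{u,b}(i)),\qquad r\le2n_j, \]
has increments bounded by $16z_j$. Let $w(l)$ be the variance of an increment at level $l$. Lemma \ref{L:basic}(ii) and \eqref{zY} give $w(l)\le16z_jcl$. So the levels up to $\rho_j^{1/2}$ contribute at most $64z_j$ to the predictable variation $\langle M\rangle$. For dyadic $k\in[\rho_j^{1/2},\rho_j^4)$ and $l\in(k,2k]$, Lemma \ref{L:samp} and \eqref{zY} give
\[ w(l)\le C\,\E\big[(z_j\wedge K_j^2k(s+c))^2\big]+CcK_jk^{12/13}. \]
On $E_4$ this range of levels is occupied for at most $48K_j/(ck)$ generations. For all $y,z>0$, the sum of $k^{-1}(z\wedge yk)^2$ over dyadic $k$ is at most $4yz$. Since $\E[s+c]=2c$ and $\rho_j^{-1/26}\le z_j$, on $E_4$
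\[ \langle M\rangle_{2n_j}\le64z_j+CK_j^3z_j+CK_j^2\rho_j^{-1/26}\le v_j:=CK_j^3z_j . \]
Freedman's inequality \cite[Theorem 1.6]{Freedman} states that a martingale started at $0$ with increments bounded by $y$ satisfies
\[ \PP[\,|M_r|\ge x\text{ and }\langle M\rangle_r\le v\text{ for some }r\,]\le2\exp\big(-x^2/(2v+2xy)\big). \]
Take $x_j:=5(2^jv_j)^{1/2}$. Since $2^jz_j\to0$, we have $16z_jx_j\le v_j$ for $j\ge J$, and the bound is at most $2\rho_j^{-7}$. There are at most $C\rho_j^6$ pairs $(b,i)$. So on $E$, outside an event of probability $C\sum_{j\ge J}\rho_j^{-1}$, the first terms of \eqref{split} contribute at most $\sum_{j\ge J}x_j$ to $|U^J_n|$, simultaneously for all $n$.
\end{step}

\begin{step}[Rare generations]
For $k\le\rho_j^4$ we have $|\zeta(k)|\le h(k)\le16K_j\log\rho_j$. By \eqref{rare} and \eqref{S}, the last terms of \eqref{split} contribute at most $CK_j\rho_j^{-9/10}\log\rho_j\le\rho_j^{-1/2}$ at scale $j$.

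For the middle terms, fix $n$ and work on $E$. To a $j$-rare generation $u\in(a_j,a_{j+1}]$ assign the least $l\ge J$ for which $u$ is $l$-rare. Then $l\le j$, so $0\le n-u<2n_l\le\rho_l^{-1/3}/c$. By $E_3$, each $l$ is assigned to at most one generation, over all scales $j$ together. If $l>J$, then $Y_u\le z_{l-1}$, and $u$ contributes at most $8z_{l-1}$. If $l=J$, it contributes at most $8\eps$, by $E_1$ and $E_2$.

Altogether, with probability at least $1-2\eps$,
\[ \max_{|n|\le T/c}|U_n^J|\le8\eps+\sum_{j\ge J}\big(x_j+8z_j+\rho_j^{-1/2}\big). \]
By \eqref{zj} this is at most $9\eps$ for large $J$. Lemma \ref{L:bottom}(ii) completes the proof.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:T1}
\setcounter{step}{0}
By \eqref{short} and Lemma \ref{L:basic}(i), $\kappa^*$ is bounded. In particular, \eqref{S} holds and $\Var[\nu_1]$ is bounded.

\begin{step}[Proof of (b)]
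If $\max\nu_i\ge\eps N$, then $\Delta_N\ge\eps-\E[\nu_1;\nu_1\ge\eps N]>\eps/2$ for large $N$. Since $s_3\le s\max\nu_i/N$, \eqref{conc} gives $\E[s_3]\le\eps c+o(c)$. This proves \eqref{M}.

Let $B_j$ be the number of members of a family of size $j$ among the first $k$ levels. Then $k-\bar f(k)=N\sum_{j\ge2}\hat p_j\E[(B_j-1)^+]$ and $\E[B_j]=jk/N$. Hence $|\bar f(k)-m(k)|\le k\Delta_N$, and so $Z\le C\Delta_N$. By \eqref{tail}, $\PP[\Delta_N>z]\le Cc\exp(z^{-\beta})$ for all $z>0$. Thus the first part of \eqref{zj} holds for $z_j:=C'2^{-j/\beta}$ with $C'$ large. The series in \eqref{zj} converges since $\beta<1$, and Proposition \ref{P:main} applies.
\end{step}

\begin{step}[Proof of (a)]
By Lemma \ref{L:mohle}, \eqref{M} holds. Suppose that $E_N:=\{\Delta_N>\eps\}$ has probability at least $ac$ along a subsequence. Apply Lemma \ref{L:spike} with $f$ and $f'$ independent. By averaging, there are deterministic offspring vectors with $\Delta_N>\eps$ such that $\sup_r\Theta_r\to0$ in probability when $f$ is generated from these vectors. From now on $\hat p$ and $\Delta_N$ refer to them. We show that $\Delta_N\to0$ along a further subsequence, which is a contradiction. We may assume that $\Var[\nu_1]\to\sigma^2$.

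Let $\sigma^2=0$. Then $p_0\le\Var[\nu_1]\to0$, so $f'(N)/N\to1$ in probability. Since $\Theta_0\to0$, also $\hat p_0=1-f(N)/N\to0$. Hence $\Delta_N\le2\hat p_0+2p_0\to0$.

Let $\sigma^2>0$. We may assume that $\hat p$ and $p$ converge to probability distributions, with generating functions $\varphi$ and $\varphi_0$. As the variances are bounded, $\varphi_0'(1)=1$ and $\varphi_0''(1)\le\sigma^2$. By \eqref{short}, $\varphi_0(0)>0$. If $k/N\to x$, a family of size $j$ misses $[k]$ with probability tending to $(1-x)^j$. Thus $m(k)/N\to1-\varphi_0(1-x)$ and, by Azuma's inequality, $f(k)/N\to1-\varphi(1-x)$ in probability.

Put $x_0:=1$ and $x_{r+1}:=1-\varphi_0(1-x_r)$. Suppose that $k_r/N\to x_r$ in probability, which is true for $r=0$. Since $\Theta_r\to0$, the variable $f'(k_r)/N$ converges in probability to the constant $1-\varphi(1-x_r)$. Its mean converges to $x_{r+1}$. Therefore
\[ \varphi(1-x_r)=\varphi_0(1-x_r). \]
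As $k_{r+1}$ has the law of $f'(k_r)$, we also get $k_{r+1}/N\to x_{r+1}$. So the display holds for all $r$.

The $x_r$ are positive and decrease strictly to $0$, and $x_{r+1}\ge x_r(1-\sigma^2x_r/2)$. This forces $\sum_rx_r=\infty$. The zeros $z$ of a bounded analytic function on the unit disc satisfy $\sum(1-|z|)<\infty$ unless the function vanishes identically \cite[Theorem 15.23]{Rudin}. Hence $\varphi=\varphi_0$. The probability vectors $(j\hat p_j)_j$ and $(jp_j)_j$ thus converge pointwise to the same probability vector, and Scheff\'e's lemma gives $\Delta_N\to0$.
\end{step}

\begin{step}[Proof of (c)]
Let $l:=\lfloor N/(2\log N)\rfloor$. With probability $\frac12$ a generation is \emph{idle}, meaning that everybody has one child. Otherwise $l$ randomly chosen individuals have two children, $l$ have none, and the others have one. The ratio in \eqref{short} equals $2$, $c=l/(N(N-1))$, and $\Delta_N=l/N$ in both cases. So \eqref{conc} holds and $\exp(-1/\Delta_N)\le N^{-2}=o(c)$.

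With probability tending to $1$, the generations $0\le n<1/c$ contain a run of $\lfloor\frac12\log_2N\rfloor$ idle ones. During the run, $\ell_n$ grows in steps of size $cN\to0$. The total growth tends to $1/(4\log2)$, while the rescaled duration tends to $0$. Hence $\LL^N$ is not tight in $\mathbb D$.\qed
\end{step}

\section{Proof of Theorem \ref{T2}}\label{S:T2}
\setcounter{step}{0}
We may assume that $\E[X]=1$. Put $S_N:=X_1+\dots+X_N$. Note that $V(x)=2\int_0^xu\PP[X>u]\,du=o(x)$ and $V(x)-V(x/2)\ge\frac34x^2\PP[X>x]$. Hence $V$ is slowly varying if and only if
\begin{equation}\label{slow}
x^2\PP[X>x]=o(V(x)).
\end{equation}
In particular, \eqref{star} implies slow variation.

\begin{step}[Coalescence rates]
We have $\PP[S_N<N/2]\le e^{-N/C}$, and otherwise $W_1\le2(X_1\wedge N)/N$. The event $\{S_N-X_1\le2N\}$ is independent of $X_1$ and has probability at least $\frac12$. On it, $W_1\ge(X_1\wedge N)/(3N)$. Since $c=N\E[W_1^2]$ and $m(N)/N=\E[1-(1-W_1)^N]$, Lemma \ref{L:basic}(i) gives
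\begin{equation}\label{rates}
\frac{V(N)}{CN}\le c\le\frac{CV(N)}N,\qquad \kappa(N)\ge\frac{V(N)}C,\qquad \frac{m(k)}k\ge\frac1C .
\end{equation}
A binomial variable with parameters $k\ge2$ and $w$ is at least $2$ with probability at least $(kw\wedge1)^2/C$. Therefore $c\psi(k)\ge N\E[(kW_1\wedge1)^2]/C\ge k^2V(N/k)/(CN)$, and so
\begin{equation}\label{kappaV}
\kappa(k)\le CV(N)/V(N/k).
\end{equation}
Let $V$ be slowly varying. Then \eqref{kappaV} and Potter's bounds give \eqref{S}. Condition \eqref{M} holds as well, since by \eqref{slow}
\[ \E[s_3]=N\E[W_1^3]\le\frac{24}{N^2}\int_0^Nx^2\PP[X>x]\,dx+e^{-N/C}=o(V(N)/N). \]
\end{step}

\begin{step}[Proof of (a)]
We apply the Efron--Stein inequality twice. Given the weights, redrawing the parent of one of $k$ children changes $f(k)$ by at most $1$, and does so with probability at most $2ks$. Redrawing $X_1$ moves the weight vector by $|W_1-W_1'|$ in total variation, and so changes $\bar f(k)$ by at most $k|W_1-W_1'|$. It follows that $\Var[f(k)]\le2ck^2$.

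By Lemma \ref{L:basic}(ii), $|\zeta(k)|\le8\kappa(k)(1+\log k)|f(k)-m(k)|/m(k)$. With \eqref{S} and \eqref{rates} we get $\E[\xi(k)^2]\le Cc\sqrt k$. Splitting the levels above $M\ge2$ into dyadic ranges and using Lemma \ref{L:basic}(iv), we obtain
\[ \E[(U_n^J)^2]\le Cc\sum_{r<2n_J}\E\big[\sqrt{A(r)}\big]\le C\big(cn_J\sqrt M+M^{-3/8}\big). \]
Let $N$, $J$ and $M$ tend to infinity in this order, and apply Lemma \ref{L:bottom}(i).
\end{step}

\begin{step}[Sufficiency of \eqref{star}]
For $0<y\le\infty$ put
\[ \Gamma_y:=\int_0^y\Big|\frac1N\sum_{i=1}^N1_{\{X_i>u\}}-\PP[X>u]\Big|\,du . \]
We have $\bar f(k)=\sum_ig(W_i)$ with $g(w):=1-((1-w)^+)^k$. As $g$ is $k$-Lipschitz, replacing $W_i$ by $X_i/N$ changes this sum by at most $k|S_N/N-1|\le k\Gamma_\infty$. By concavity, $x\mapsto\frac Nkg(x/N)$ is a mixture of the functions $x\mapsto x\wedge y$. So $\sum_ig(X_i/N)$ differs from its mean by at most $k\Gamma_\infty$. With \eqref{rates} and \eqref{kappaV},
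\[ Z\le CV(N)\,(\Gamma_\infty+\E[\Gamma_\infty]). \]
Take $y:=N/V(N)$. Then $V(y)\sim V(N)$. This is clear if $V$ is bounded. Otherwise \eqref{star} says that $(V^2)'(x)=o(1/x)$, whence $V(N)^2-V(y)^2=o(\log V(N))$. By \eqref{star} and Karamata's theorem,
\begin{equation}\label{trunc}
\PP[X>y]=o\big(1/(y^2V(N))\big),\qquad \E[(X\wedge y)^4]=o\big(y^2/V(N)\big).
\end{equation}
Moreover, $\PP[X>u]\le Cu^{-2}$. This gives $\E[\Gamma_y]\le CN^{-1/2}\log N$ and $\E[\Gamma_\infty-\Gamma_y]\le C/y$. It also gives $\Gamma_\infty-\Gamma_y\le C/y$ on $\{\max X_i\le y\}$.

For independent centred variables $Q_i$ in a separable Banach space, the Hoffmann-J{\o}rgensen inequality \cite[Theorem 6.20]{LT} gives
\[ \E\Big\|\sum Q_i\Big\|^4\le C\Big(\E\Big\|\sum Q_i\Big\|\Big)^4+C\sum\E\|Q_i\|^4. \]
Apply it in $L^1[0,y]$ to $Q_i:=1_{\{X_i>\cdot\}}-\PP[X>\cdot\,]$, for which $\|Q_i\|\le1+X_i\wedge y$. With \eqref{trunc} we obtain
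\[ \E[(Z\wedge1)^4]\le N\PP[X>y]+CV(N)^4\Big(\frac{\log^4N}{N^2}+\frac{\E[(X\wedge y)^4]}{N^3}\Big)=o\Big(\frac{V(N)}N\Big)=o(c). \]
Thus Proposition \ref{P:main} applies with $z_j:=\rho_j^{-1/40}$. The series in \eqref{zj} converges by \eqref{S}.
\end{step}

\begin{step}[Necessity of \eqref{star}]
Suppose that \eqref{star} fails and $\LL^N+b_N\Rightarrow\LL$. Then $V$ is unbounded. We first find a subsequence of population sizes and numbers $x=x_N\to\infty$, $x\le N$, such that for some $a>0$
\begin{equation}\label{choice}
ac\le N\PP[X>x]\to0 .
\end{equation}
If \eqref{slow} fails, take $x=N$ along a sequence on which $N^2\PP[X>N]/V(N)$ stays away from $0$. Then \eqref{choice} follows from \eqref{rates} and $\E[X]<\infty$.

If \eqref{slow} holds, take $x\to\infty$ with $x^2\PP[X>x]V(x)\ge a_0>0$, and let $N$ be the least positive integer with $N\ge xV(N)$. For large $x$ we have $x\le N\le2xV(N)$, and
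\[ a_0V(N)/N\le N\PP[X>x]\le NV(x)/x^2\le4V(N)^3/N. \]
So \eqref{choice} holds again.

Let $E_N:=\{\max X_i>x\}$. By \eqref{choice}, $\PP[E_N]\ge ac/2$ for large $N$. Up to a permutation and an error $o(1)$ in total variation, the weights given $E_N$ arise from unconditioned weights $X_1',\dots,X_N'$ by replacing $X'_1$ with an independent variable $X_1$ conditioned to exceed $x$. With probability tending to $1$ we have $X_1'\le x/2$ and $S'_N\le2N$. On this event we couple the two generations. Each child first draws a parent using the unconditioned weights, which defines $f'$. It then switches to parent $1$ with probability
\[ \frac{X_1-X_1'}{S_N'+X_1-X_1'}\ge\frac{x}{5N}, \]
which defines $f$.

By the law of large numbers, the proportion of parents with exactly one child before the switching tends in probability to $\E[Xe^{-X}]>0$. Each of them, except parent $1$, becomes childless if that child switches. So $f'(N)-f(N)\ge x/C$ with probability tending to $1$, and then $\Theta_0\ge xV(N)/(CN)$ by \eqref{rates}. If \eqref{slow} fails, this bound tends to infinity. If \eqref{slow} holds, it stays away from $0$, while \eqref{M} and \eqref{S} hold by Step 1. Both cases contradict Lemma \ref{L:spike}.\qed
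\end{step}

\end{document}
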